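\documentclass[10pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}

\newenvironment{pf}{{\it Proof.}}{\hfill $\square$\\}
\newcommand{\Har}{\text{Har}(\mathbb{D})}

\begin{document}
\title{\bf The full shift and chaos\\ on the space of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feres and Zeghib proved that every hyperbolic or parabolic element of
$PSL(2,\mathbb{R})$ acts chaotically on the space of harmonic functions on the
unit disc bounded by $1$. We give a short proof, free of estimates, by showing
that the action is a full shift. It also follows that hyperbolic and parabolic
elements act in topologically conjugate ways, which answers a question from
their paper.
\end{abstract}

\section{Introduction}
Write $\Har$ for the set of harmonic functions $u:\mathbb{D}\to\mathbb{C}$ with
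$|u|\leq 1$, where $\mathbb{D}$ is the open unit disc, and give it the
compact-open topology. Each element $g$ of $G=PSL(2,\mathbb{R})$, viewed as a
conformal automorphism of $\mathbb{D}$, defines a homeomorphism
$u\mapsto g\cdot u=u\circ g^{-1}$ of this space.

Feres and Zeghib \cite{fz} came to this action through the foliated Liouville
problem. Over a compact hyperbolic surface, bounded leafwise harmonic functions
on foliated bundles are described by equivariant maps into $\Har$. Their main
theorem on the action, \cite[Theorem 7.6]{fz}, says that hyperbolic and
parabolic elements are chaotic in the sense of Devaney \cite{devaney}. That
theorem is the subject of this note.

The proof in \cite{fz}, which is the only one we know of, compares an explicit
metric on $\Har$ with the $L^1$ distance between boundary values. A dense orbit
is built from a sufficiently sparse sequence of iterates, and periodic points
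come from a second approximation argument. Sensitivity is imported from
\cite{banks}. The parabolic case is obtained by adapting both constructions.

Here all of this is replaced by one change of coordinates. The iterates of a
suitable set $E$ tile the circle, so a bounded function on the circle is the
same thing as a two-sided sequence of functions on $E$ with the same bound. In
these coordinates the topology is the product topology and the transformation
is the shift, for which Devaney's conditions are immediate. Hyperbolic and
parabolic elements are handled together. The model does not depend on the
element, so it also settles the conjugacy question of \cite[Section 7.3]{fz}.

The ingredients have a history. Passing to boundary values, and cutting and
pasting them along orbits, is the method of \cite{fz}. Tiling by the iterates
of a wandering set is classical in ergodic theory, and fundamental domains are
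used in \cite{ggs} to describe eigenfunctions of disc automorphisms on Hardy
spaces. The closest precedent for our coordinates is the representation of
dissipative composition operators on $L^p$, $p<\infty$, as shifts; see
\cite{ddm} and especially \cite[Theorem 2.4]{cdv}. There the sequences obey a
weighted summability condition, and the dynamics depends on the weights. What
we add is the remark that on the unit ball of $L^\infty$, with the weak*
topology, no condition links the terms and no weights appear. Lemma
\ref{shift}, on the shift itself, is standard.

Section 2 recalls the Poisson representation, which is the only fact about
harmonic functions that is needed. Section 3 proves the theorem and then turns
to the conjugacy problem.

\section{Notation and standard facts}
Let $E$ be a set of positive Lebesgue measure in the circle
$S^1=\partial\mathbb{D}$ or in the line. We write $B(E)$ for the closed unit
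ball of the complex space $L^\infty(E)$, with the weak* topology. It is compact
and metrizable, by the Banach--Alaoglu theorem and the separability of
$L^1(E)$.

Elements of $G$ extend to diffeomorphisms of $S^1$. They therefore preserve
null sets, and act on $B(S^1)$ by $g\cdot f=f\circ g^{-1}$. We use the following
classical fact, as does \cite[Section 2]{fz}: {\em the Poisson integral
\begin{equation*}
Pf(z)=\frac1{2\pi}\int_0^{2\pi}\frac{1-|z|^2}{|e^{i\theta}-z|^2}\,
f(e^{i\theta})\,d\theta
\end{equation*}
is a $G$-equivariant homeomorphism from $B(S^1)$ onto $\Har$.}
Bijectivity is the representation theorem for bounded harmonic functions
\cite[Chapter 11]{rudin}, and equivariance is the conformal invariance of
harmonic measure. Weak* convergence of $f_n$ gives pointwise convergence of
$Pf_n$, which is locally uniform because $\Har$ is a normal family. So $P$ is
continuous, and hence a homeomorphism by compactness.

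From now on we identify $\Har$ with $B(S^1)$. In particular, each $g\in G$ acts
on $B(S^1)$ as a homeomorphism.

\section{Dynamics of a single element}
\subsection{Chaos}
A homeomorphism $T$ of a compact metric space $(X,d)$ is {\em chaotic} when the
following three conditions hold.
\begin{enumerate}
\item[(i)] {\em Transitivity.} For all nonempty open sets $U,V$, there is $k>0$
with $T^k(U)\cap V\neq\emptyset$.
\item[(ii)] {\em Density of periodic points.} Every nonempty open set contains
a periodic point.
\item[(iii)] {\em Sensitivity.} For some $\delta>0$, each neighborhood of each
point $x$ contains a point $y$ with $d(T^kx,T^ky)>\delta$ for some $k>0$.
\end{enumerate}
Condition (i) also gives a dense forward orbit. Indeed, as $V$ runs through a
countable base, the sets $\bigcup_{k>0}T^{-k}(V)$ are open and dense, so they
have a common point by Baire's theorem.

\begin{theor}[Feres--Zeghib]\label{main}
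Every hyperbolic or parabolic $\gamma\in G$ acts chaotically on $\Har$, for any
metric that induces the topology.
\end{theor}

In a suitable M\"obius coordinate $t\in\mathbb{R}\cup\{\infty\}$ on $S^1$, the
element $\gamma$ is either $t\mapsto\lambda t$ with $\lambda>1$, or
$t\mapsto t+a$ with $a\neq0$. Define $E\subset S^1$ by
\begin{equation*}
E=\{1\leq |t|<\lambda\}\qquad\text{or}\qquad E=\{0\leq t<|a|\},
\end{equation*}
respectively. In both cases the sets $\gamma^n(E)$, $n\in\mathbb{Z}$, are
disjoint and cover all of $S^1$ except the one or two fixed points of $\gamma$.

For a space $A$, let $\sigma$ denote the shift $(\sigma x)_n=x_{n+1}$ on the
product space $A^{\mathbb{Z}}$.

\begin{lem}\label{coding}
The map
\begin{equation*}
\Phi:B(S^1)\to B(E)^{\mathbb{Z}},\qquad
\Phi(f)=\big((\gamma^n\cdot f)|_E\big)_{n\in\mathbb{Z}},
\end{equation*}
is a homeomorphism, and $\Phi(\gamma\cdot f)=\sigma\Phi(f)$.
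\end{lem}
\begin{pf}
The last identity is clear from the definition. For $x\in B(E)^{\mathbb{Z}}$,
the equation $\Phi(f)=x$ says that
\begin{equation*}
f=x_n\circ\gamma^n\quad\text{a.e.\ on }\gamma^{-n}(E),
\qquad\text{for every } n\in\mathbb{Z}.
\end{equation*}
The sets $\gamma^{-n}(E)$ partition the circle up to a null set, so these
formulas define exactly one $f\in B(S^1)$. Thus $\Phi$ is bijective.

Restriction to $E$ is weak* continuous, because a test function in $L^1(E)$
extends by zero to one in $L^1(S^1)$. Since $f\mapsto\gamma^n\cdot f$ is also
continuous, so is each coordinate of $\Phi$. Finally, a continuous bijection
between compact Hausdorff spaces is a homeomorphism.
\end{pf}

\begin{lem}\label{shift}
If $A$ is a compact metrizable space with at least two points, then $\sigma$ is
chaotic on $A^{\mathbb{Z}}$ for any metric $d$ that induces the product
topology.
\end{lem}
\begin{pf}
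Let $C_N(x)$ be the set of sequences that agree with $x$ at all places
$|n|\leq N$. Every neighborhood of $x$ contains $C_N(x)$ for all large $N$.

(i) Choose $x,y,N$ with $C_N(x)\subset U$ and $C_N(y)\subset V$. For any $k>2N$
there is a sequence $z$ with $z_n=x_n$ and $z_{k+n}=y_n$ for $|n|\leq N$, since
the two blocks of places are disjoint. Then $z\in U$ and $\sigma^kz\in V$.

(ii) Repeating the word $x_{-N},\dots,x_N$ in both directions gives a periodic
point in $C_N(x)$.

(iii) Fix two distinct constant sequences $p,q$ and put $\delta=d(p,q)/3$. Let
$y,z\in C_N(x)$ agree with $p,q$, respectively, at all places $|n|>N$. Then
$\sigma^ky\to p$ and $\sigma^kz\to q$ as $k\to\infty$. For large $k$ these two
points are more than $2\delta$ apart, so one of them is more than $\delta$ away
from $\sigma^kx$.
\end{pf}

To prove Theorem \ref{main}, carry the given metric over to
$B(E)^{\mathbb{Z}}$ by the conjugacy of Lemma \ref{coding}, and apply Lemma
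\ref{shift} with $A=B(E)$. This completes the proof. Since (i) was verified for
all large $k$, the action is in fact topologically mixing.

\subsection{The conjugacy problem}
It is observed in \cite[Section 7.3]{fz} that two hyperbolic elements, or two
parabolic ones, give topologically conjugate systems on $\Har$. The authors ask
whether a hyperbolic element can be conjugate to a parabolic one in this sense.
No conjugacy can be found on the circle, where the numbers of fixed points
differ. On $\Har$ there is always one.

\begin{propo}
Any two elements of $G$, each of them hyperbolic or parabolic, are conjugate on
$\Har$ by an affine homeomorphism. Neither is topologically conjugate on $\Har$
to an elliptic element or to the identity.
\end{propo}
\begin{pf}
The set $E$ attached to $\gamma$ consists of one or two arcs, of total length
$\ell$, say. Running through these arcs in turn at constant speed $\ell$ gives
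a map $h$ from $[0,1]$ to $E$ that is bijective once finitely many points are
discarded. It carries Lebesgue measure to normalized arc length. Hence
$f\mapsto f\circ h$ is an affine bijection from $B(E)$ onto $Q=B([0,1])$. It is
continuous, and so a homeomorphism, because
\begin{equation*}
\int_0^1(f\circ h)\,\psi\,ds=\frac1\ell\int_E f\,(\psi\circ h^{-1})\,d\theta
\qquad\text{for } \psi\in L^1([0,1]).
\end{equation*}
Apply this map in each coordinate of Lemma \ref{coding}. Since $P$ and $\Phi$
are affine, we obtain an affine conjugacy between $\gamma$ on $\Har$ and the
shift on $Q^{\mathbb{Z}}$. The latter system does not depend on $\gamma$, which
proves the first claim.

An elliptic element, like the identity, fixes some $z_0\in\mathbb{D}$. Then
$u\mapsto u(z_0)$ is a nonconstant continuous invariant function on $\Har$, so
the action is not transitive.
\end{pf}

\end{document}
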